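\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\usepackage{fullpage}

\def\A{\mathbb{A}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\Fbar{\overline{\mathbb{F}}_q}
\def\Ql{\overline{\mathbb{Q}}_l}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}

\begin{document}

\title{Forbidden intervals in every codimension for the number of $\F_q$--points on a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a hypersurface of degree $d$ in $\A^n$ over $\F_q$. Slavov found an explicit interval between the scales $q^{n-2}$ and $q^{n-1}$ that cannot contain $\#X(\F_q)$. We show that it is the first of a sequence. For every $q$ and every $1\leq c\leq (d-1)/2$, either $\#X(\F_q)\leq\binom{d}{c+1}q^{n-c-1}$ or $\#X(\F_q)\geq q^{n-c}-2\binom{d}{c+1}q^{n-c-1/2}$. For $q\geq 4^{d+1}$ this holds for all $c\leq d$. Both coefficients have the optimal order of growth in $d$, and the result extends to systems of equations. The proof combines plane slicing with bounds for the degree and genus of the maximal geometrically irreducible subvarieties of $X$.
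\end{abstract}

\noindent\textit{MSC codes:} 14G15, 14J70, 11G25

\section{Introduction}

Fix a finite field $\F_q$ of characteristic $p$ and a hypersurface $X\subset\A^n$ of degree $d$ over $\F_q$. We ask which values $N=\#X(\F_q)$ can take. For geometrically irreducible $X$, the Lang--Weil bound \cite{LW} has the following explicit form.

\begin{thm}[Cafure \& Matera, \cite{CM}]
If $X$ is geometrically irreducible, then
\[|N-q^{n-1}|\leq (d-1)(d-2)q^{n-3/2}+5d^{13/3}q^{n-2}.\]
\end{thm}

Without irreducibility $N$ can be much smaller, but it has to skip an interval.

\begin{thm}[Slavov, \cite{S1}]\label{slavov}
Let $n\geq3$, $0<\alpha<1$ and $e\alpha^2>1$. If
\[N>\max\left(\frac{d^2}{4(1-\alpha)},\frac{e}{e\alpha^2-1}\right)q^{n-2},\]
then $N>q^{n-1}-(d-1)(d-2)q^{n-3/2}-(d+1+e)q^{n-2}$.
\end{thm}

In \cite{S2}, the coefficient $d+1+e$ is lowered to $d+0.6$ for geometrically irreducible $X$ and $q>15d^{13/3}$. Both papers also give a forbidden interval above $q^{n-1}$. Neither restricts the values of $N$ below $d^2q^{n-2}/4$, and this is the range that interests us most.

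We work with systems of equations. Say that $X\subset\A^n$ is \emph{defined in degree $d$} if it is the common zero locus of one or more nonzero polynomials over $\F_q$ whose degrees add up to at most $d$. For such $X$, Warning's theorem \cite{Warning} says that $N=0$ or $N\geq q^{n-d}$; see \cite{HB,LP} for refinements.

Define the \emph{core} $X^\flat$ to be the union of all geometrically irreducible closed $\F_q$--subvarieties of $X$. It contains $X(\F_q)$. If an $\F_q$--component of $X$ is not geometrically irreducible, we can replace it by the intersection of its geometric components without changing the core. This is the decomposition--intersection procedure of \cite{FJ}. It shows that $X$ has finitely many maximal geometrically irreducible $\F_q$--subvarieties, which we call the \emph{components} of $X^\flat$.

\begin{thm}[Heath-Brown, \cite{HB}]\label{hb}
Let $X$ be defined in degree $d$. The number and the degrees of the components of $X^\flat$ are bounded by a constant $C(n,d)$. If their least codimension is $c$ and it occurs $k$ times, then $|N-kq^{n-c}|\leq C(n,d)q^{n-c-1/2}$.
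\end{thm}

So there are further gaps once $q$ is large enough. However, each step of the procedure may square the B\'ezout bound for the degree, which leads to powers of $d$ with exponent exponential in $c$. We determine the correct power of $d$, with explicit constants that do not depend on $n$.

For $1\leq j\leq d$, let $\Delta_j\geq1$ be the real number with $\Delta_j(\Delta_j-1)/2=\binom{d}{j+1}$, and put
\[L_j=q^{n-j}-(\Delta_j-1)(\Delta_j-2)q^{n-j-1/2}-(\Delta_j-1)q^{n-j-1}.\]
This is $q^{n-j-1}$ times the lower bound of Aubry and Perret \cite{AP} for an affine plane curve of ``degree'' $\Delta_j$. Note that $\Delta_1=d$, $\Delta_{d-1}=2$ and $\Delta_d=1$. Our main result is the following

\begin{thm}\label{main}
Let $X\subset\A^n$ be a hypersurface of degree $d$ over $\F_q$, or any set defined in degree $d$. Let $N=\#X(\F_q)$ and $1\leq c\leq d$.
\[\text{If}\quad N>\binom{d}{c+1}q^{n-c-1},\quad\text{then}\quad N\geq\min(L_1,\dots,L_c).\]
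If in addition $c\leq (d-1)/2$ or $q\geq4^{d+1}$, then $N\geq L_c$.
\end{thm}

Since $L_c\geq q^{n-c}-\Delta_c(\Delta_c-1)q^{n-c-1/2}$, we obtain a simpler form.

\begin{Cor}\label{simple}
Suppose that $c\leq (d-1)/2$ or $q\geq4^{d+1}$. Then $N$ does not lie in the open interval
\[\left(\binom{d}{c+1}q^{n-c-1},\ \ q^{n-c}-2\binom{d}{c+1}q^{n-c-1/2}\right).\]
\end{Cor}

This interval is nonempty once $q\geq\big(2\binom{d}{c+1}+1\big)^2$. For large $q$, Theorem \ref{main} gives the following picture.

\begin{center}
\begin{tikzpicture}
\draw[thick](-7,0)--(7,0);
\foreach \a/\b in {-6/-3,-1.5/1.5,3/6}{
\draw[red,ultra thick](\a,0)--(\a,0.9)--(\b,0.9)--(\b,0);}
\foreach \a in {-4.5,0,4.5}{\node at (\a,0.45){\Large\color{red}$\times$};}
\node at (-6.6,0.45){$\cdots$};
\node at (-6,-0.5){$\binom d4q^{n-4}$};\node at (-3,-0.5){$L_3$};
\node at (-1.5,-0.5){$\binom d3q^{n-3}$};\node at (1.5,-0.5){$L_2$};
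\node at (3,-0.5){$\binom d2q^{n-2}$};\node at (6,-0.5){$L_1$};
\end{tikzpicture}
\end{center}

For a hypersurface, the first interval can be widened. If $N>d^2q^{n-2}/4$, then $X$ has a geometrically irreducible $\F_q$--component by \cite[Lemma 2.3]{CM}, and Lemma \ref{Lj} below gives
\[N\geq L_1=q^{n-1}-(d-1)(d-2)q^{n-3/2}-(d-1)q^{n-2}.\]
This contains Theorem \ref{slavov} for all values of its parameters. Equality occurs in \cite[Example~9]{S2}.

There are also ``upper'' exclusion zones, between consecutive multiples of $q^{n-c}$. They come from an explicit version of Theorem \ref{hb}.

\begin{thm}\label{upper}
Let $X$ be defined in degree $d$, let $1\leq c\leq d$, and let $q>2\binom dc^2$. Suppose that $X^\flat$ has no component of codimension less than $c$; this holds if $N<L_j$ for all $j<c$. Let $k\geq 0$ be the number of its components of codimension $c$. Then $k\leq\binom dc$ and
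\[|N-kq^{n-c}|\leq(\Delta_c-1)(\Delta_c-2)q^{n-c-1/2}+4\binom dc^2q^{n-c-1}.\]
\end{thm}

Both theorems rest on a geometric statement. If $W\subset\A^n$ is geometrically irreducible of codimension $c<n$, its \emph{sectional genus} is the geometric genus of its intersection with a general affine subspace of dimension $c+1$.

\begin{thm}\label{core}
Let $X$ be defined in degree $d$. Let $W_1,\dots,W_k$ be the components of $X^\flat$ of codimension $c$, with degrees $\delta_i$ and, if $c<n$, sectional genera $g_i$. Then
\[\sum_{i}\delta_i\leq\binom dc\qquad\text{and, if $c<n$,}\qquad\sum_i(g_i+\delta_i-1)\leq\binom d{c+1}.\]
\end{thm}

The following examples show how close Theorem \ref{main} is to optimal. Recall that $m$ equations of degree at most $t$ can be substituted into a norm form of $\F_{q^m}/\F_q$. The result is a hypersurface of degree at most $mt$ with the same $\F_q$--points.

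\begin{itemize}
\item[a)] \emph{The left endpoint.} Let $d=(c+1)t$, and let $h\in\F_q[x]$ have degree $t$ and $t$ distinct roots in $\F_q$. The system $h(x_1)=\dots=h(x_{c+1})=0$ has $t^{c+1}q^{n-c-1}$ solutions, while $\binom d{c+1}\leq(3t)^{c+1}$.

\item[b)] \emph{The right endpoint.} Let $d=ct$. A smooth complete intersection of $c$ hypersurfaces of degree $t$ in $\P^{c+1}$ has $2g-2=t^c(d-c-2)$. Take a cylinder over its affine part. By Dirichlet's approximation theorem applied to the Frobenius angles, $N=q^{n-c}-(2g-o(1))q^{n-c-1/2}$ along a sequence of extensions of the ground field. So the coefficient of $q^{n-c-1/2}$ must have order $d^{c+1}$.

\item[c)] \emph{The size of $q$ at which the gap opens.} Let $c=2s-1$, let $r$ be a prime power, and let $q=r^{4s}$. The equations
\[x_{i+1}=x_i^r,\quad y_{i+1}=y_i^r\quad(1\leq i<s),\qquad y_s^r+y_1=x_s^rx_1\]
in $\A^{c+1}$ have $d=cr+1$. They define the Hermitian curve $y^{r^s}+y=x^{r^s+1}$, which has $q^{3/4}$ affine $\F_q$--points. Thus for odd $c$, the number $N$ can lie far from both $d^{c+1}$ and $q$ when $q$ has order $d^{2c+2}$.

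\item[d)] \emph{The minimum cannot always be replaced by $L_c$.} Let $q=p\geq5$ and $n=d=p-1$. Choose $h$ of degree at most $p-1$ that is $0$ at two points of $\F_p$ and $1$ at the others. Then $h(x_1)+x_2^{p-1}+\dots+x_n^{p-1}$ has $N=2$ zeros. For $c=d-1$ we get $\binom d{c+1}q^{n-c-1}=1<N<p-1=L_c$.
\end{itemize}

By a) and b), both coefficients in Corollary \ref{simple} are optimal for large $d$ up to factors that depend only on $c$. We do not determine their exact values for $2\leq c\leq d-2$. For $c>(d-1)/2$, we also do not know how far the condition $q\geq4^{d+1}$ can be relaxed.

The plan of the proof is as follows. Each component of $X^\flat$ contributes a Jordan--H\"older factor to a single perverse sheaf, attached to the complement $U$ of a hypersurface of degree at most $d$. After slicing, the components of interest become points and curves, and their cohomology survives in the middle cohomology of $U$. The $p$--adic size of the Frobenius eigenvalues there is controlled by a coherent cohomology group, whose dimension is a binomial coefficient. This proves Theorem \ref{core} in Section \ref{sec:core}. We then count points on each component by projecting it to a hypersurface and slicing with planes, as in \cite{CM}. The Hodge index theorem limits the number of bad planes. Theorems \ref{main} and \ref{upper} are deduced in Sections \ref{sec:lower} and \ref{sec:upper}.

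\section{Proof of the degree and genus bounds}\label{sec:core}

We use mixed perverse $\Ql$--sheaves over finite fields, with $l\neq p$. Their cohomology is taken over $\Fbar$, and a \emph{constituent} is a Jordan--H\"older factor. We write $\IC_W$ for the intersection complex that equals $\Ql[\dim W]$ on the smooth locus of $W$. It is pure of weight $\dim W$. We need the following standard facts.

\begin{itemize}
\item[(F1)] Extension by zero along an affine open immersion preserves perversity. For a perverse sheaf on an affine variety, $H^i_c=0$ for $i<0$, so $H^0_c$ is left exact \cite[4.1]{BBD}.
\item[(F2)] A mixed perverse sheaf $K$ has an increasing filtration by perverse subsheaves $K_{\leq w}$ with $K_{\leq w}/K_{\leq w-1}$ pure of weight $w$. Pure perverse sheaves are semisimple over $\Fbar$ \cite[5.3.5, 5.3.8]{BBD}.
\item[(F3)] If $K$ is perverse on $\A^m$ or $\P^m$ and $\Lambda$ is a general linear subspace of codimension $e$, then $K|_\Lambda[-e]$ is perverse. This follows from smooth pullback to the universal family of subspaces and generic base change.
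\item[(F4)] The Frobenius eigenvalues on $H^i_c(U,\Ql)$ are algebraic integers, and they are divisible by $q$ if $i>\dim U$ \cite[5.5.3]{Deligne}.
\end{itemize}

If $U$ is the complement of a hypersurface in $\A^m$ or $\P^m$, let $K_U$ be the extension by zero of $\Ql[m]$ from $U$. It is perverse by (F1).

\begin{Lem}\label{constituent}
Let $X=\{f_1=\dots=f_r=0\}\subset\A^n$ with all $f_i\neq0$, and let $U=\{f_1\cdots f_r\neq0\}$. After a finite extension of the ground field, $\IC_W$ is a constituent of $K_U$ for every component $W$ of $X^\flat$. (The core is taken over the original field.)
\end{Lem}

\begin{proof}
For $S\subset\{1,\dots,r\}$, let $U_S$ be the set where $f_i\neq0$ for all $i\in S$. The cone of $K_U\to K_{U_S}$ is a sheaf placed in degree $-n$, with support of dimension at most $n-1$. It therefore lies in negative perverse degrees, and $K_{U_S}$ is a quotient of $K_U$.

The Grothendieck group is free on the simple perverse sheaves $A$. In it, inclusion--exclusion gives
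\[[(\Ql)_X]=\sum_S(-1)^{n+|S|}[K_{U_S}]=:\sum_An_A[A].\]
So each $A$ with $n_A\neq0$ is supported on $X$ and is a constituent of $K_U$.

The support of such an $A$ is irreducible over $\F_q$. Suppose that it has $h>1$ geometric components. Since $A$ is an intermediate extension from a smooth open subset of its support, over $\Fbar$ it is a direct sum of $h$ summands, which Frobenius permutes cyclically. Its trace function therefore vanishes on $\A^n(\F_{q^s})$ whenever $h\nmid s$. Let $M$ be a common multiple of all these numbers $h$.

Let $W$ be a component of $X^\flat$. By maximality, a geometrically irreducible support that contains $W$ is equal to $W$. Choose a smooth dense open $W^\circ\subset W$ that misses the other geometrically irreducible supports, and on which each $A$ with support $W$ is the shift of an irreducible representation $\rho_A$ of $\pi_1(W^\circ)$. Then
\begin{equation}\label{coset}
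1=(-1)^{\dim W}\sum_{\operatorname{supp}A=W}n_A\tr\rho_A(\gamma)
\end{equation}
whenever $\gamma$ is the Frobenius element of a point of $W^\circ(\F_{q^s})$ with $s\equiv1\pmod M$.

Let $\deg\colon\pi_1(W^\circ)\to\widehat{\mathbb Z}$ be the degree map, which is onto. By Chebotarev's density theorem, \eqref{coset} holds for all $\gamma$ with $\deg\gamma\equiv1\pmod M$. Multiply both sides by $\sum_{\zeta^M=1}\zeta^{\deg\gamma-1}$. This gives an identity on the whole group between linear combinations of irreducible characters. The trivial character occurs on the left with coefficient $1$. By linear independence of characters, some $\rho_A\otimes\zeta^{\deg}$ is trivial. This $A$ becomes $\IC_W$ over $\F_{q^M}$.
\end{proof}

Fix a $p$--adic valuation $v$ on the algebraic numbers with $v(q)=1$. For a space $H$ on which Frobenius acts with algebraic eigenvalues $\alpha$, counted with multiplicity, put
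\[\mu(H)=\sum_\alpha\max(0,1-v(\alpha)).\]
The next lemma is an instance of the principle that the Newton polygon lies above the Hodge polygon. We derive it from the work of Berthelot, Bloch and Esnault \cite{BBE}.

\begin{Lem}\label{slopes}
Let $U=\{f\neq0\}\subset\A^m$, where $m\geq1$ and $f\neq0$ has degree at most $d$. Then $\mu(H^m_c(U,\Ql))\leq\binom dm$.
\end{Lem}

\begin{proof}
The complement of $U$ in $\P^m$ is the zero locus of an ideal sheaf $\mathcal I\cong\mathcal O(-d-1)$. The only nonzero cohomology group of $\mathcal I$ is $H^m$, of dimension $\binom dm$. Let $\mathbb W\mathcal I$ be the sheaf of Witt vectors with entries in $\mathcal I$, and let $V$ be the Verschiebung. By d\'evissage and passage to the limit, the only nonzero cohomology group of $\mathbb W\mathcal I$ is $M=H^m(\P^m,\mathbb W\mathcal I)$. It is $V$--adically complete, and $M/V^sM=H^m(\P^m,\mathbb W_s\mathcal I)$ has length $s\binom dm$.

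By \cite[Proposition 2.10 and Corollary 1.3]{BBE}, the space $M[1/p]$ is finite--dimensional, and the eigenvalues $\alpha$ of the $q$--power Frobenius on it give the factor of slope less than $1$ of the zeta function of $U$. By (F1) and (F4), the only $l$--adic group that contributes to this factor is $H^m_c(U,\Ql)$. Hence $\mu(H^m_c(U,\Ql))=\sum(1-v(\alpha))$.

Write $q=p^a$ and $R=\mathbb W(\F_q)$. By completeness, $M$ is finitely generated over the noetherian local ring $R[[V^a]]$, and so is its image $M'$ in $M[1/p]$. Krull's theorem gives $\bigcap_sp^sM'=0$. Thus $M'$ contains no line, so it is an $R$--lattice. The operator $V^a$ has eigenvalues $q/\alpha$, and therefore
\[a\sum(1-v(\alpha))=\operatorname{length}(M'/V^aM')\leq\operatorname{length}(M/V^aM)=a\binom dm.\qedhere\]
\end{proof}

\begin{Lem}\label{curves}
Let $U\subset\A^m$ be as in Lemma \ref{slopes}. Suppose that the constituents of $K_U$ include $\IC_P$ for $a$ distinct rational points $P$, and $\IC_{C_i}$ for distinct geometrically irreducible curves $C_i$. If $C_i$ has geometric genus $g_i$ and $s_i$ geometric places at infinity, then
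\[a+\sum_i(g_i+s_i-1)\leq\binom dm.\]
\end{Lem}

\begin{proof}
Write $K=K_U$. We claim that $K_{\leq0}$ has finite support. Suppose that its support has dimension $e\geq1$. Take a general affine subspace $\Lambda$ of codimension $e$, defined over a finite extension. Apply (F3) to $K_{\leq0}$, $K$ and their quotient. Then $K_{\leq0}|_\Lambda[-e]$ is a nonzero perverse subsheaf of $K|_\Lambda[-e]$, with finite support and weights at most $-e$. By (F1), its stalks inject into $H^{m-e}_c(U\cap\Lambda,\Ql)$. An eigenvalue of negative weight is not an algebraic integer, so this contradicts (F4).

It follows that $H^1_c(K_{\leq0})=0$. Put $Q=K_{\leq1}/K_{\leq0}$. By (F1) we have an exact sequence and an inclusion
\[0\to H^0_c(K_{\leq0})\to H^0_c(K_{\leq1})\to H^0_c(Q)\to0,\qquad H^0_c(K_{\leq1})\subset H^m_c(U,\Ql).\]

The $\IC_P$ are constituents of $K_{\leq0}$, so $\mu(H^0_c(K_{\leq0}))\geq a$. The $\IC_{C_i}$ are constituents of $Q$. A composition series of $Q$ splits over $\Fbar$ by (F2), so $H^0_c$ is exact on it. Therefore
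\[\mu(H^0_c(Q))\geq\sum_i\mu(H^0_c(\IC_{C_i}))=\sum_i\mu(H^1_c(\widetilde C_i,\Ql)),\]
where $\widetilde C_i$ is the normalization of $C_i$. The eigenvalues on $H^1_c(\widetilde C_i,\Ql)$ are $s_i-1$ roots of unity and $g_i$ pairs of algebraic integers $\alpha,q/\alpha$. Each root of unity and each pair contributes $1$ to $\mu$. Now apply Lemma \ref{slopes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Let $U\subset\P^n$ be the complement of the zero locus of the homogenization of $f_1\cdots f_r$, where the $f_i$ define $X$. By Lemma \ref{constituent}, after a finite extension each $\IC_{\overline W_i}$ is a constituent of $K_U$. This property survives further extensions, so we may now enlarge the ground field freely.

Let $m\in\{c,c+1\}$ with $m\leq n$. Take a general $\P^m\subset\P^n$, and let $\A^m$ be the complement of a general hyperplane in it. Apply (F3) to the terms and quotients of a composition series of $K_U$. For each $i$, we find that $K_{U\cap\A^m}$ has a subquotient that is supported on $\overline W_i\cap\A^m$ and is generically the shifted constant sheaf there. So the intersection complex of each component of $\overline W_i\cap\A^m$ is a constituent of $K_{U\cap\A^m}$.

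If $m=c$, these components are $\sum\delta_i$ distinct points, which we may assume rational. If $m=c+1$, Bertini's theorem shows that they are $k$ distinct geometrically irreducible curves, of genus $g_i$ and with $\delta_i$ places at infinity. Lemma \ref{curves} gives both inequalities.
\end{proof}

\section{Proof for the ``lower'' forbidden intervals}\label{sec:lower}

Throughout Lemmas \ref{model}--\ref{lowerLW}, $W\subset\A^n$ is a geometrically irreducible $\F_q$--variety of dimension $e\geq1$, degree $\delta$ and sectional genus $g$. Recall that $2g\leq(\delta-1)(\delta-2)$. We will use that a nonzero form over $\Fbar$ of degree at most $q$ cannot vanish at all $\F_q$--points of projective space.

\begin{Lem}\label{model}
Let $q>\delta\geq2$. There is a linear map over $\F_q$ that induces a finite birational morphism $W\to W'=\{f=0\}\subset\A^{e+1}$ with the following properties.
\begin{itemize}
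\item[a)] $f(x_1,\dots,x_e,y)$ is absolutely irreducible of degree $\delta$, it is monic of degree $\delta$ in $y$, and $f_y=\partial f/\partial y\neq0$.
\item[b)] For every plane $H\not\subset W'$, the geometric genera of the geometric components of $W'\cap H$ add up to at most $g$.
\end{itemize}
\end{Lem}

\begin{proof}
Suppose that $n\geq e+2$, and pick a smooth geometric point $P\in W$. Let $\Gamma\subset\P^{n-1}$ be the closure of the set of directions from $P$ to the other points of $W$. It contains the tangent directions at $P$ and the points of $W$ at infinity. It has dimension at most $n-2$ and degree at most $\delta$, so it lies in a hypersurface of degree at most $\delta$. Hence some $\F_q$--direction is not in $\Gamma$. Projection along it is finite on $W$. Its fibre through $P$ is a single reduced point, so it is birational onto its image, and it preserves the degree. We repeat until we reach a hypersurface $\{f=0\}$.

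The directions in which the derivative of $f$ vanishes identically lie in a hyperplane. As $q\geq\delta+1$, some $\F_q$--direction lies neither on this hyperplane nor on the zero locus of the leading form of $f$. Taking it as the $y$--direction gives a).

The preimage of $H$ in $\A^n$ is an affine subspace $\Lambda$ of dimension $n-e+1$, and $W\cap\Lambda$ maps finitely onto $W'\cap H$. Join $\Lambda$ to a general subspace by a one--parameter family. Since the family of sections of $W$ is cut out by $e-1$ equations, every component of $W\cap\Lambda$ lies in the limit of the general sections. The total geometric genus does not increase in such a limit, by semistable reduction. It does not increase on passing to an image either. This gives b).
\end{proof}

The morphism $W\to W'$ is an isomorphism over the smooth locus of $W'$. Following Kaltofen \cite{Kaltofen}, we slice $W'$ with planes through a line $\ell$ on which $f$ has a simple zero. A \emph{pencil} is the set of planes through $\ell$ inside a $3$--dimensional affine subspace over $\Fbar$. The proof of the next lemma is modelled on the positivity of the height pairing on a fibred surface, as in \cite{Shioda}.

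\begin{Lem}\label{hodge}
Let $S\subset\P^3$ be an irreducible surface over $\Fbar$ of degree at most $\delta$. Let $\ell$ be a line that meets $S$ transversally at two distinct smooth points $P,P'$. For a plane $H\supset\ell$, let $C_H$ be the unique component of $S\cap H$ through $P$, and let $a_H$ be its degree. Then
\[\sum_{H:\ P'\notin C_H}\frac1{a_H(\delta-a_H)}\leq2.\]
In particular, $P'\notin C_H$ for at most $\delta^2/2$ planes $H$.
\end{Lem}

\begin{proof}
Let $\widetilde S$ be the normalization of the strict transform of $S$ in the blow-up of $\P^3$ along $\ell$. It is fibred over $\P^1$, and the fibre $F_H$ maps finitely onto $S\cap H$. Above $P$ and $P'$ lie disjoint sections $E$ and $E'$. They are contained in the smooth locus and satisfy $E^2=E'^2=-1$.

We use Mumford's rational intersection pairing on $\widetilde S$, defined by pulling back to a resolution \cite{Mumford}. It satisfies the Hodge index theorem, and distinct irreducible curves have nonnegative intersection number.

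Suppose that $P'\notin C_H$. As $S\cap H$ is smooth at $P$, the curve $C_H$ lifts to a unique component of $F_H$, of multiplicity one, which we again call $C_H$. We have $C_H\cdot E=1$ and $C_H\cdot E'=0$. Let $u$ be a form of degree $a_H$ on $\P^3$ whose restriction to $H$ defines $C_H$. Its divisor on $\widetilde S$ is effective and contains $C_H$, but no other component of $F_H$. Hence
\[-C_H^2=C_H\cdot(F_H-C_H)\leq\operatorname{div}(u)\cdot(F_H-C_H)\leq a_H(\delta-a_H)=:\kappa_H.\]
For any finite set of such planes, $Z=E-E'+\sum C_H/\kappa_H$ is orthogonal to the class of a fibre. The Hodge index theorem gives
\[0\geq Z^2\geq-2+\sum\frac2{\kappa_H}-\sum\frac1{\kappa_H}.\]
This is the stated inequality. The last assertion follows from $\kappa_H\leq\delta^2/4$.
\end{proof}

\begin{Lem}\label{grid}
Let $f$ be as in Lemma \ref{model}, and let $\ell$ be an $\F_q$--line on which $f$ has a simple zero over $\Fbar$. Let $T$ be a set of $\Fbar$--planes through $\ell$, on each of which $f$ is reducible. Suppose that every pencil with at least $q$ members in $T$ is contained in $T$. Then some $\F_q$--plane through $\ell$ is not in $T$.
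\end{Lem}

\begin{proof}
Choose coordinates over $\F_q$ in which $\ell$ is the $y$--axis. For $t=(t_2,\dots,t_e)$, let $H_t$ be the plane $\{(x,t_2x,\dots,t_ex,y)\}$. The polynomial $f(x,t_2x,\dots,t_ex,y)$ is irreducible in $\Fbar[t,x,x^{-1},y]$ and is not divisible by $x$. So it defines an irreducible plane curve over $\Fbar(t)$. The simple zero on $\ell$ is a smooth rational point of this curve, which is therefore geometrically irreducible. Thus $H_t\notin T$ for general $t\in\Fbar^{\,e-1}$.

Suppose that $H_t\in T$ for all $t\in\F_q^{e-1}$. Varying a single coordinate $t_i$ moves $H_t$ in a pencil. By the hypothesis on $T$, we can extend the range of the coordinates from $\F_q$ to $\Fbar$ one at a time. Then every $H_t$ is in $T$, a contradiction.
\end{proof}

Put
\[\lambda(g,\delta)=q-2g(\sqrt q-1)-(\delta-1)^2.\]

\begin{Lem}\label{lowerLW}
For every $q$, we have $\#W(\F_q)\geq\lambda(g,\delta)q^{e-1}$.
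\end{Lem}

\begin{proof}
The case $\delta=1$ is clear. If $\delta=2$, then $W$ is an absolutely irreducible quadric in its affine span. The standard count of points on quadrics gives $\#W(\F_q)\geq q^e-q^{e-1}$.

So assume that $\delta\geq3$ and $\lambda=\lambda(g,\delta)>0$. Then $q\geq(\delta-1)^2+1$, so $q$ exceeds each of $\delta$, $2(\delta-1)$ and $\delta^2/2$. Take $W'$ from Lemma \ref{model}. It suffices to find $\lambda q^{e-1}$ smooth $\F_q$--points on $W'$.

Call an $\F_q$--plane $H$ \emph{good} if $f|_H$ has an absolutely irreducible factor over $\F_q$ of multiplicity one. This holds if the curve $f|_H=0$ has a smooth rational point, possibly at infinity.

\smallskip
\emph{Step 1: a good plane contains at least $\lambda$ smooth $\F_q$--points of $W'$.} We argue as in \cite{AP}. Let the factor define a projective curve $C$ of degree $a$ and geometric genus $\gamma\leq g$. By Weil's theorem, its normalization has at least $q+1-2\gamma\sqrt q$ rational points. At most $(a-1)(a-2)-2\gamma$ of them lie over singular points of $C$, because a singular point of multiplicity $m$ has at most $m\leq m(m-1)$ branches. Of the others, at most $a(\delta-a)$ lie on the remaining factors of $f|_H$, and at most $a$ lie at infinity. We are left with at least
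\[q-2\gamma(\sqrt q-1)-a(\delta-2)-1\geq\lambda\]
smooth points of $f|_H=0$, and these are smooth on $W'$. The count improves to $\lambda+1$ unless $a=\delta$ and $C$ has $\delta$ distinct rational points at infinity.

\smallskip
\emph{Step 2: $f$ has a simple geometric zero on some $\F_q$--line $\ell$.} Let $R(x)$ be the determinant of multiplication by $f_y$ on the free $\F_q[x_1,\dots,x_e]$--module $\F_q[x,y]/(f)$. This resultant is nonzero and has degree at most $\delta(\delta-1)$. Let $b\in\F_q^e$. If $f(b,y)$ has no simple root, then $\gcd(f(b,y),f_y(b,y))$ has degree at least $\delta/2$. The matrix then has corank at least $\delta/2$ at $b$, so $R$ vanishes there to order at least $\delta/2$. By the Schwartz--Zippel lemma with multiplicities \cite{DKSS}, the orders of vanishing of $R$ on $\F_q^e$ add up to at most $\delta(\delta-1)q^{e-1}$. Since $q>2(\delta-1)$, some $f(b,y)$ has a simple root.

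\smallskip
\emph{Step 3: there is a good plane.} Let $P$ be a simple zero of $f$ on $\ell$, and let $P'$ be its image under Frobenius. If $P'=P$, every $\F_q$--plane through $\ell$ is good. Otherwise, let $T$ be the set of planes $H\supset\ell$ for which the component of $W'\cap H$ through $P$ misses $P'$. Consider a pencil, and the section of $W'$ by its $3$--space. If $P$ and $P'$ lie on different components of this section, the whole pencil is in $T$. If not, Lemma \ref{hodge} shows that at most $\delta^2/2<q$ members are in $T$. By Lemma \ref{grid}, there is an $\F_q$--plane $H\notin T$ through $\ell$. The unique component of $W'\cap H$ through $P$ is also the unique one through $P'$. It is thus fixed by Frobenius, and $H$ is good.

\smallskip
\emph{Step 4: adding up.} Suppose that some $\F_q$--plane section of $W'$ is a curve of degree $\delta$ with $\delta$ distinct rational points at infinity. The same then holds for all $q^{e-1}$ parallel planes. They are all good, and Step 1 finishes the proof.

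Otherwise, every good plane contains at least $\lambda+1$ smooth $\F_q$--points. We use the covering argument of \cite[Lemma 1]{HB}. By Steps 1 and 3, $W'$ has a smooth $\F_q$--point $Q$. We may assume that it has fewer than $q^e$ such points. There are exactly $q^e$ lines over $\F_q$ through $Q$ that are not tangent to $W'$ at $Q$, so one of them contains no other smooth $\F_q$--point. The $(q^e-1)/(q-1)\geq q^{e-1}$ planes over $\F_q$ through this line are all good. Each contains at least $\lambda$ smooth $\F_q$--points off the line.
\end{proof}

\begin{Lem}\label{Lj}
Let $X$ be defined in degree $d$. If $X^\flat$ has a component $W$ of codimension $j$, then $j\leq d$ and $N\geq L_j$.
\end{Lem}

\begin{proof}
Theorem \ref{core} gives $j\leq d$. If $j=n$, then $N\geq1\geq L_n$. So let $j<n$, and assume that $L_j>0$. Put
\[D=\binom d{j+1},\qquad\Delta=\Delta_j,\qquad G=\frac{(\Delta-1)(\Delta-2)}2=D-\Delta+1.\]
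We have $G\geq0$, since $\Delta=1$ or $\Delta\geq2$. Also $L_j=\lambda(G,\Delta)q^{n-j-1}$. By Lemma \ref{lowerLW}, it suffices to show that $\lambda(g,\delta)\geq\lambda(G,\Delta)$, where $\delta$ and $g$ are the degree and sectional genus of $W$.

If $\delta\leq\Delta$, then $g\leq G$ and we are done. Suppose that $\delta>\Delta$. Theorem \ref{core} gives $g\leq D-\delta+1=G-(\delta-\Delta)$, and so
\[\lambda(g,\delta)-\lambda(G,\Delta)\geq(\delta-\Delta)(2\sqrt q-\delta-\Delta).\]
It remains to check that $\delta+\Delta\leq2\sqrt q$. Theorem \ref{core} also gives $\delta\leq\binom dj$ and $\delta\leq D+1$. As $\delta>\Delta$, this excludes $j=1$, $j=d-1$ and $j=d$. Hence $2\leq j\leq d-2$ and $D\geq d\geq4$.

\begin{itemize}
\item If $D\geq6$, then $\Delta\geq4$, so $2\Delta\leq3G$. Also $L_j>0$ gives $\sqrt q>2G$. Thus $\delta+\Delta\leq G+2\Delta\leq4G<2\sqrt q$.
\item If $D=5$, then $\Delta=(1+\sqrt{41})/2<4$ and $\delta\leq6$, while $L_j>0$ forces $q>25$.
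\item If $D=4$, then $(d,j)=(4,2)$ and $\Delta=(1+\sqrt{33})/2<4$, while $L_j>0$ forces $q\geq16$. So we need $\delta\leq4$. If $W$ is a geometric component of $X$, this is B\'ezout's inequality. Otherwise $W$ lies in an irreducible hypersurface $Z\subset X_{\Fbar}$, which by maximality is not defined over $\F_q$. Then $\deg Z\leq2$, and $W$ is a component of the intersection of $Z$ with a conjugate. Again $\delta\leq4$.\qedhere
\end{itemize}
\end{proof}

\begin{Lem}\label{small}
Let $X\subset\A^n$ be defined in degree $d$, let $m\geq2$, and let $q\geq\binom dm$. If every component of $X^\flat$ has codimension at least $m$, then $N\leq\binom dmq^{n-m}$.
\end{Lem}

\begin{proof}
If $n<m$, then $N=0$. If $n=m$, the claim is part of Theorem \ref{core}. For $n>m$ we use induction on $n$. By Theorem \ref{core}, $X^\flat$ has at most $q$ components of codimension $m$. The linear forms over $\F_q$ that are constant on one such component make up a proper subspace. A vector space over $\F_q$ is not a union of $q$ proper subspaces, so some linear form $u$ is nonconstant on all these components.

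For each of the $q$ hyperplanes $H=\{u=b\}$, the set $(X\cap H)^\flat\subset X^\flat\cap H$ has codimension at least $m$ in $H$. In particular $H\not\subset X$, so $X\cap H$ is defined in degree $d$. By induction it has at most $\binom dmq^{n-1-m}$ rational points. Now sum over $b\in\F_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $q\leq\binom d{c+1}$, the hypothesis already gives $N>q^{n-c}\geq L_c$. Otherwise, Lemma \ref{small} with $m=c+1$ shows that $X^\flat$ has a component of codimension $j\leq c$. Then $N\geq L_j$ by Lemma \ref{Lj}. This proves the first assertion.

For the second, we may assume that $j<c$ and $L_c>0$. If $c\leq(d-1)/2$, then $\Delta_j\leq\Delta_c$, so $L_j\geq q^{c-j}L_c\geq L_c$. If $q\geq4^{d+1}$, then $2\binom d{j+1}\leq2^d\leq\sqrt q/2$, so $L_j\geq q^{n-j}/2\geq q^{n-c}\geq L_c$.
\end{proof}

\section{Proof for the ``upper'' exclusion zones}\label{sec:upper}

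We use B\'ezout's inequality together with the following bound \cite[Lemma 2.1]{CM}. An affine algebraic set of dimension at most $e$, whose components have degrees adding up to at most $\delta$, has at most $\delta q^e$ rational points.

\begin{Lem}\label{upperLW}
Let $W\subset\A^n$ be geometrically irreducible of dimension $e\geq1$, degree $\delta$ and sectional genus $g$. If $q>2\delta^2$, then
\[\#W(\F_q)\leq q^e+2gq^{e-1/2}+3\delta^2q^{e-1}.\]
\end{Lem}

\begin{proof}
Assume that $\delta\geq2$, and take $W'=\{f=0\}$ from Lemma \ref{model}. The resultant $R$ in the proof of Lemma \ref{lowerLW} is nonzero of degree less than $q$. So $f$ has $\delta$ distinct geometric zeros on some $\F_q$--line $\ell$ parallel to the $y$--axis. For every plane $H\supset\ell$, the curve $W'\cap H$ is then reduced of degree $\delta$, and a component of degree $a$ contains exactly $a$ of these zeros. Let $k_H$ be the number of its geometric components.

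Consider a pencil. If the section of $W'$ by its $3$--space is reducible, then $k_H>1$ for all members. If it is irreducible, sum the inequality of Lemma \ref{hodge} over all ordered pairs of distinct zeros on $\ell$. A component of degree $a<\delta$ occurs for $a(\delta-a)$ pairs, so it contributes $1$. Hence, in this pencil,
\begin{equation}\label{pencil}
\sum_{H:\ k_H>1}k_H\leq2\delta(\delta-1)<q.
\end{equation}
By Lemma \ref{grid}, there is an $\F_q$--plane $H_0\supset\ell$ with $k_{H_0}=1$. So \eqref{pencil} holds in every pencil through $H_0$.

There are $\nu=(q^e-1)/(q-1)$ planes over $\F_q$ through $\ell$. Those other than $H_0$ are covered by $(\nu-1)/q$ pencils through $H_0$. Summing over all $\nu$ planes, we get
\[\sum_Hk_H\leq\nu\left(1+\frac{2\delta(\delta-1)}q\right).\]

A point of $W'\cap H$ with $f_y\neq0$ is smooth on this curve. By Weil's theorem and Lemma \ref{model} b), at most $k_H(q+1)+2g\sqrt q$ such points are rational. So $W'$ has at most $\nu B$ rational points with $f_y\neq0$, where
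\[B=q+2g\sqrt q+2\delta(\delta-1)+2.\]
Since $2g\leq\delta(\delta-2)$ and $\delta\sqrt q\leq q-1$, we have $B\leq\delta(q-1)$. Hence $\nu B\leq(B+\delta)q^{e-1}$. Each of these points has a single preimage in $W$. Finally, at most $\delta(\delta-1)q^{e-1}$ points of $W(\F_q)$ map to the locus $f_y=0$. The lemma follows from $B+\delta+\delta(\delta-1)\leq q+2g\sqrt q+3\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Lemma \ref{Lj} shows that $N<L_j$ rules out components of codimension $j$. Put $E=\binom dc$. Let $W_1,\dots,W_k$ be the components of codimension $c$, with degrees $\delta_i$. By Theorem \ref{core}, $k\leq\sum\delta_i\leq E$. If $c\geq n$, then $N=kq^{n-c}$, so assume that $c<n$.

Let $g_i$ be the sectional genera, and put $s=\sum(\delta_i-1)$. We have $\sum g_i\leq\binom s2$, and Theorem \ref{core} gives $\sum g_i\leq\binom d{c+1}-s$. Use the first bound if $s<\Delta_c-1$ and the second otherwise. In both cases
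\[2\sum_ig_i\leq(\Delta_c-1)(\Delta_c-2).\]

By Lemma \ref{lowerLW} and the bound $\#(W_i\cap W_j)(\F_q)\leq\delta_i\delta_jq^{n-c-1}$ for $i\neq j$,
\[N\geq kq^{n-c}-(\Delta_c-1)(\Delta_c-2)q^{n-c-1/2}-E^2q^{n-c-1}.\]

For the upper bound, Lemma \ref{upperLW} applies to each $W_i$, since $q>2E^2$. It gives
\[\sum_i\#W_i(\F_q)\leq kq^{n-c}+(\Delta_c-1)(\Delta_c-2)q^{n-c-1/2}+3E^2q^{n-c-1}.\]
If $c=d$, then $X^\flat$ has no other components. If $c<d$, then $E\geq d$ and $q>2d$. By Theorem \ref{core}, the number of rational points on the other components is at most
\[\sum_{j>c}\binom djq^{n-j}\leq2\binom d{c+1}q^{n-c-1}\leq E^2q^{n-c-1}.\qedhere\]
\end{proof}

\end{document}
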